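\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\allowdisplaybreaks

\title[Stable recovery of all mixed states]{Stable recovery of all mixed states on $L_2(\R)$ from six unitary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 42C15, 47B10, 81P18}

\begin{abstract}
A unitary operator $U$ on $L_2(\R)$ assigns a probability density $p_U(\rho)$ to each quantum state $\rho$. For the pure state given by $f$, this density is $|Uf|^2$. It was recently shown that five suitable unitary operators determine all pure states stably. We solve the corresponding problem for mixed states. That is, we construct six unitary operators and a constant $C$ such that
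$$\|\rho-\sigma\|_{S_2}\leq C\sum_{j=1}^6\big\|p_{U_j}(\rho)-p_{U_j}(\sigma)\big\|_{L_1}\qquad\textrm{ for all states }\rho,\sigma,$$
where $\|\cdot\|_{S_2}$ is the Hilbert--Schmidt norm. No assumption is made on the rank, although in finite dimensions the number of measurements must grow with the rank. No finite family of unitary operators satisfies such an inequality for a Schatten norm $S_p$ with $p<2$.

The construction is explicit. It uses a subspace of $L_2$ spanned by independent random variables, together with an identity which cancels the contribution of the orthogonal complement of that subspace.
\end{abstract}

\maketitle

\section{Introduction}

Phase retrieval asks for a vector to be recovered, up to a unimodular scalar, from the absolute values of linear measurements. One of its oldest sources is quantum mechanics. A particle on the line is described by a unit vector $f\in L_2(\R)$, and a measurement setting is described by a unitary operator $U$ on $L_2(\R)$. Repeating the measurement reveals only the probability density $|Uf|^2$. Pauli asked whether position and momentum determine $f$. They do not, and this led to the general problem of finding families of observables which determine the state \cite{P}. The family of all rotated quadratures does so \cite{VR}, but no three quadratures determine even the pure states \cite{CHST}.

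Measured densities always contain errors, so one wants the recovery to be stable. Neither a frame \cite{CCD} nor a continuous frame \cite{AG} for an infinite dimensional Hilbert space allows this. Calderbank, Daubechies, Freeman, and Freeman \cite{CDFF} found that independent random variables avoid the obstruction. They used the equivalence of the $L_1$ and $L_2$ norms on the span of an independent sequence to build infinite dimensional subspaces of $L_2(\R)$ which do stable phase retrieval. This theory was developed further in \cite{CPT}\cite{FOPT}\cite{ADRT}.

Liehr, Omer, Pineau, and Taylor \cite{LOPT} recently obtained stability on the whole space. They proved that there are five unitary operators on $L_2(\R)$ and a constant $C$ such that
$$\min_{|\lambda|=1}\|f-\lambda g\|\leq C\max_{1\leq j\leq 5}\big\||U_jf|-|U_jg|\big\|\qquad\textrm{ for all }f,g\in L_2(\R).$$
Their operators are obtained by compactness from random unitary matrices, with $C=2^{100}$. They also proved that two unitary operators can give uniqueness, but never stability.

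We now consider general states. For a vector $f$, let $f\otimes f$ be the operator $x\mapsto\langle x,f\rangle f$. A {\em state} is a positive operator with trace one, and it is {\em pure} if it has rank one. Every self-adjoint trace class operator can be written as $A=\sum\lambda_k f_k\otimes f_k$ with $(f_k)$ orthonormal. We use the Schatten norms $\|A\|_{S_p}=(\sum|\lambda_k|^p)^{1/p}$, and we let
$$p_U(A)=\sum_k\lambda_k|Uf_k|^2\in L_1(\R).$$
The map $p_U$ is linear, and $p_U(\rho)$ is the density of the outcomes when the state $\rho$ is measured in the setting $U$. The stability problem for mixed states is the following.

\begin{quote}
Is there a finite family of unitary operators on $L_2(\R)$ which determines every state, with an error bound that is uniform over all states?
\end{quote}

We have not seen this question recorded as a conjecture, but it is the form of the problem that arises when a state is not known to be pure. The reconstruction formula in \cite{LOPT} is linear in the state, so it gives uniqueness for mixed states. To our knowledge, stability was open, and no bound independent of the rank was known for the number of settings needed to recover states of a given rank stably.

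Such a bound cannot come from finite dimensions. The states of rank $r$ on $\C^n$ form a manifold of dimension $2nr-r^2-1$, and an orthonormal basis provides $n-1$ independent numbers. Thus about $2r$ bases are necessary when $n$ is large, and $n+1$ bases are necessary for all states. We refer to \cite{WF}\cite{HMW}\cite{CHKST} for the finite dimensional theory. The following theorem shows that on $L_2(\R)$ the rank plays no role. All of our theorems hold for both real and complex scalars.

\begin{thm}\label{T:main}
There exist unitary operators $U_1=I,U_2,...,U_6$ on $L_2(\R)$ such that every self-adjoint trace class operator $A$ satisfies
$$\|A\|_{S_2}\leq 3\cdot10^5\sum_{j=1}^6\|p_{U_j}(A)\|_{L_1}.$$
In particular, this holds for $A=\rho-\sigma$ whenever $\rho$ and $\sigma$ are states.
\end{thm}

With two more measurements the constant becomes small.

\begin{thm}\label{T:eight}
There exist unitary operators $U_1=I,U_2,...,U_8$ on $L_2(\R)$ such that every self-adjoint trace class operator $A$ satisfies
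$$\|A\|_{S_2}\leq \sqrt6\,\sum_{j=1}^8\|p_{U_j}(A)\|_{L_1}.$$
\end{thm}

Both theorems have the following consequences.

\begin{cor}\label{C:main}
Let $(U_j)_{j=1}^m$ and $C$ be the operators and the constant from Theorem \ref{T:main} or Theorem \ref{T:eight}.
\begin{enumerate}
\item If $\rho$ and $\sigma$ are states and $s_1\geq s_2\geq...$ are the eigenvalues of $\sigma$, then for all $r\in\N$,
$$\|\rho-\sigma\|_{S_1}\leq 2C\sqrt r\sum_{j=1}^m\|p_{U_j}(\rho)-p_{U_j}(\sigma)\|_{L_1}+2\sum_{k>r}s_k.$$
\item For all $f,g\in L_2(\R)$,
$$\min_{|\lambda|=1}\|f-\lambda g\|\leq 2C\sum_{j=1}^m\big\||U_jf|-|U_jg|\big\|.$$
\item Every self-adjoint Hilbert--Schmidt operator $O$ on $L_2(\R)$ can be written as $O=\sum_{j=1}^mU_j^*M_{h_j}U_j$, where $M_{h_j}$ is multiplication by a real function with $\|h_j\|_{L_\infty}\leq C\|O\|_{S_2}$.
\end{enumerate}
\end{cor}

Note that (1) assumes nothing about $\rho$. Hence a state $\sigma$ of low rank is recovered stably by finding any state which fits the data, and this is a convex problem. By (3), if $t_j$ is an outcome of the $j$th measurement in the state $\rho$, then $\sum h_j(t_j)$ is a bounded unbiased estimator of $\tr(O\rho)$. A variance bound of this Hilbert--Schmidt type is known for classical shadows, where a new random basis is chosen for every sample \cite{HKP}. Here six fixed settings serve for all $O$.

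The next theorem shows that the norm in Theorem \ref{T:main} cannot be improved, and that the factor $\sqrt r$ in Corollary \ref{C:main} has the right order.

\begin{thm}\label{T:sharp}
Let $U_1,...,U_m$ be any unitary operators on $L_2(\R)$ and let $r\in\N$. Then there exist states $\rho$ and $\sigma$ of rank $r$ such that
$$\|\rho-\sigma\|_{S_p}=2^{1/p}r^{1/p-1}\ \textrm{ for all }p\geq1\quad\textrm{ and }\quad\sum_{j=1}^m\|p_{U_j}(\rho-\sigma)\|_{L_1}\leq\frac{2m}{\sqrt r}.$$
Thus, no finite family of unitary operators satisfies the inequality of Theorem \ref{T:main}, with any constant, when $S_2$ is replaced by $S_p$ for some $1\leq p<2$.
\end{thm}

We do not determine the smallest possible number of measurements. For complex scalars, Theorem \ref{T:main} and \cite[Proposition 6]{LOPT} place it between three and six. We also leave open the question from \cite{LOPT} of whether three or four measurements can determine the pure states stably.

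Our starting point is the idea of \cite{CDFF}. Let $G\subseteq L_2([0,1])$ be spanned by independent Gaussian random variables. Comparing $L_1$ and $L_2$ norms shows that an operator on $G$ is stably determined by a single density. The difficulty is that a unitary operator is onto. It cannot send everything into $G$, and the part which lands in $G^\perp$ interferes with the part in $G$. We let several unitary operators share the same component in $G^\perp$, and we remove this component with a linear combination of their densities. What remains is the difference of two compressions of $A$. Three such differences control $A$.

Several ingredients have earlier counterparts. Lemma \ref{L:gauss} is an infinite dimensional form of a known inequality for random measurements \cite{S}\cite{AE}\cite{MWW}, and Theorem \ref{T:sharp} is a form of the data hiding phenomenon studied in \cite{MWW}. Combining intensities to isolate interference terms is the classical polarization method, as in \cite{ABFM}. Small rotations of the position measurement are used in \cite{LOPT} to prove uniqueness.

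Section \ref{S:2} contains the estimate for independent random variables. We prove Theorem \ref{T:eight} in Section \ref{S:3}, as it shows the method in its simplest form. We then prove Theorem \ref{T:main} in Section \ref{S:4}. Corollary \ref{C:main} and Theorem \ref{T:sharp} are proven in Section \ref{S:5}.

\section{Comparing $L_1$ norms and Hilbert--Schmidt norms}\label{S:2}

Throughout the paper we write $L=L_2([0,1])$. We fix an independent sequence $(\gamma_k)_{k=1}^\infty$ of standard Gaussian random variables on $[0,1]$, which are real or circularly symmetric complex according to the scalar field. We let
$$G=\overline{span}(\gamma_k)_{k=1}^\infty\subseteq L.$$
Every orthonormal sequence in $G$ is again an independent sequence of standard Gaussian random variables. The space $G^\perp$ is infinite dimensional, as it contains the orthogonal sequence $(|\gamma_k|^2-1)_{k=1}^\infty$.

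It will be convenient to work with operators which are not unitary. Let $H$ be a separable Hilbert space and let $T:H\rightarrow L_2(\Omega)$ be bounded, where $\Omega\subseteq\R$. For a self-adjoint trace class operator $A=\sum\lambda_kf_k\otimes f_k$ on $H$, we let $p_T(A)=\sum\lambda_k|Tf_k|^2$. This series converges in $L_1(\Omega)$, and
\begin{equation}\label{E:dual}
\int h\,p_T(A)=\tr(M_hTAT^*)\qquad\textrm{ for all }h\in L_\infty(\Omega).
\end{equation}
Thus $p_T(A)$ is well defined, is linear in $A$, and depends only on $TAT^*$. We write $p$ for $p_I$, so that $p_T(A)=p(TAT^*)$.

We identify the direct sum $L^k$ of $k$ copies of $L$ with $L_2([0,k])$. If $T=(T_1,...,T_k)$ takes values in $L^k$, then $\|p_T(A)\|_{L_1}=\sum_i\|p_{T_i}(A)\|_{L_1}$.

\begin{defn}
We say that $T:H\rightarrow L^k$ is a {\em measurement} if $TT^*=I$ and the kernel of $T$ is either zero or infinite dimensional.
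\end{defn}

The following lemma lets us use measurements in place of unitary operators on $L_2(\R)$.

\begin{lem}\label{L:reduce}
Let $T_1,...,T_m$ be measurements on $H$ such that
$$\|A\|_{S_2}\leq C\sum_{j=1}^m\|p_{T_j}(A)\|_{L_1}$$
for all self-adjoint trace class operators $A$ on $H$. Then there exist unitary operators $U_1=I,U_2,...,U_m$ on $L_2(\R)$ which satisfy the same inequality.
\end{lem}

\begin{proof}
Let $T:H\rightarrow L_2([0,k])$ be a measurement. If $\ker T$ is infinite dimensional, we add to $T$ an operator which vanishes on $(\ker T)^\perp$ and maps $\ker T$ unitarily onto $L_2(\R\setminus[0,k])$. If $\ker T=0$, we compose $T$ with $f\mapsto (f\circ\phi)\sqrt{\phi'}$, where $\phi:\R\rightarrow(0,k)$ is an increasing diffeomorphism. In both cases we obtain a unitary operator $\widetilde T:H\rightarrow L_2(\R)$ with $\|p_{\widetilde T}(A)\|_{L_1}\geq\|p_T(A)\|_{L_1}$ for all $A$.

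We now let $U_j=\widetilde T_j\widetilde T_1^*$. For an operator $A$ on $L_2(\R)$ we have $p_{U_j}(A)=p_{\widetilde T_j}(\widetilde T_1^*A\widetilde T_1)$ and $\|\widetilde T_1^*A\widetilde T_1\|_{S_2}=\|A\|_{S_2}$, which gives the inequality.
\end{proof}

In \cite[Section 3]{CDFF}, higher moments are used to compare the $L_1$ and $L_2$ norms on the span of independent random variables. We apply that argument to the squares of an orthonormal sequence in $G$.

\begin{lem}\label{L:gauss}
Let $B$ be a self-adjoint trace class operator on $L$ whose range is contained in $G$. Then,
$$\|B\|_{S_2}\leq 2\sqrt3\,\|p(B)\|_{L_1}.$$
\end{lem}

\begin{proof}
We have that $B=\sum\lambda_ky_k\otimes y_k$ for an orthonormal sequence $(y_k)$ in $G$. Truncating the sum approximates $B$ in $S_2$ and $p(B)$ in $L_1$, so we may assume that the sum is finite and that $B\neq0$. Let $(y_k')$ be an independent copy of $(y_k)$, and let
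$$\xi_k=|y_k|^2-|y_k'|^2\qquad\textrm{ and }\qquad Z=\sum\lambda_k\xi_k.$$
As $Z$ is the difference of two copies of $p(B)$, we have that $\E|Z|\leq2\|p(B)\|_{L_1}$.

The variables $\xi_k$ are independent and symmetric. Let $K=\E\xi_k^4/(\E\xi_k^2)^2$. For complex scalars $\E\xi_k^2=2$ and $K=6$, and for real scalars $\E\xi_k^2=4$ and $K=9$. Expanding the fourth power gives
$$\E Z^4=3(\E Z^2)^2+(K-3)(\E\xi_1^2)^2\sum\lambda_k^4\leq K(\E Z^2)^2.$$
By H\"older's inequality, $\E Z^2\leq(\E|Z|)^{2/3}(\E Z^4)^{1/3}$. Hence,
$$\E|Z|\geq\frac{(\E Z^2)^{3/2}}{(\E Z^4)^{1/2}}\geq\Big(\frac{\E\xi_1^2}{K}\sum\lambda_k^2\Big)^{1/2}\geq\frac1{\sqrt3}\|B\|_{S_2}.$$
\end{proof}

\section{Stable recovery from eight measurements}\label{S:3}

In this section the component in $G^\perp$ is removed by the parallelogram law. For all bounded operators $N,T:H\rightarrow L$ we have that
\begin{equation}\label{E:par}
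p_{N+T}(A)+p_{N-T}(A)=2p_N(A)+2p_T(A).
\end{equation}
If two pairs of measurements have the same $N$, then subtracting the two identities eliminates $p_N(A)$.

\begin{proof}[Proof of Theorem \ref{T:eight}]
Let $H=L^3$ and let $P_i:H\rightarrow L$ be the coordinate maps. Let $\Pi$ be the orthogonal projection of $L$ onto $G$. For $1\leq i\leq3$ we set
$$\Gamma_i=\Pi P_i,\qquad N_i=(I-\Pi)P_i,\qquad D_i=P_i^*G^\perp.$$
Then $H=G^3\oplus D_1\oplus D_2\oplus D_3$. Choose operators $J_i:H\rightarrow L$ which vanish on $D_i$ and map $D_i^\perp$ unitarily onto $G$. Our eight measurements are the two unitary operators
$$(N_1+\Gamma_1,\,N_2+\Gamma_2,\,N_3+\Gamma_3)\quad\textrm{ and }\quad(N_1-\Gamma_1,\,N_2-\Gamma_2,\,N_3-\Gamma_3)$$
from $H$ onto $L^3$, and the six unitary operators $N_i\pm J_i$ from $H$ onto $L$.

Let $A$ be a self-adjoint trace class operator on $H$, and let $\mathcal E$ be the sum of $\|p_T(A)\|_{L_1}$ over these eight measurements $T$. We let $B_i=J_iAJ_i^*-\Gamma_iA\Gamma_i^*$, which has range in $G$. By \eqref{E:par},
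$$2p(B_i)=p_{N_i+J_i}(A)+p_{N_i-J_i}(A)-p_{N_i+\Gamma_i}(A)-p_{N_i-\Gamma_i}(A).$$
Summing over $i$ and applying Lemma \ref{L:gauss} gives
\begin{equation}\label{E:b8}
\sum_{i=1}^3\|B_i\|_{S_2}\leq\sqrt3\,\mathcal E.
\end{equation}

We now let
$$a=\|A\|_{S_2},\qquad u=\Big(\sum_{i=1}^3\|J_iAJ_i^*\|_{S_2}^2\Big)^{1/2},\qquad v=\Big(\sum_{i=1}^3\|\Gamma_iA\Gamma_i^*\|_{S_2}^2\Big)^{1/2}.$$
Write $A$ as a $4\times4$ block matrix with respect to $G^3\oplus D_1\oplus D_2\oplus D_3$. The operator $J_iAJ_i^*$ is a copy of the submatrix obtained by deleting the row and the column of $D_i$. Every block appears in at least one of these three submatrices. The block on $G^3$ appears in all three, and its Hilbert--Schmidt norm is at least $v$. Thus,
$$u^2\geq a^2+2v^2\geq\Big(\frac a{\sqrt2}+v\Big)^2.$$
On the other hand, \eqref{E:b8} and the triangle inequality give $u\leq v+\sqrt3\,\mathcal E$. Hence $a\leq\sqrt6\,\mathcal E$, and the theorem follows from Lemma \ref{L:reduce}.
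\end{proof}

\section{Stable recovery from six measurements}\label{S:4}

Each cancellation in the previous section used four measurements. We now give a cancellation which uses only three. We will then arrange three such triples so that any two of them have one measurement in common, for a total of six.

For a pair of scalars $z=(z_0,z_1)$ we let $q(z)=|z_0|^2-|z_1|^2$. We let $\Theta_+$ and $\Theta_-$ be the rotations
$$\Theta_\pm z=\big(z_0\cos\tfrac\pi8\pm z_1\sin\tfrac\pi8,\ \mp z_0\sin\tfrac\pi8+z_1\cos\tfrac\pi8\big),$$
which act pointwise as unitary operators on $L\oplus L$. Note that
\begin{equation}\label{E:rot}
\sqrt2\,q(\Theta_\pm z)=q(z)\pm2\re(z_0\overline{z_1}).
\end{equation}

\begin{lem}\label{L:three}
Let $X=(X_0,X_1)$ and $Y=(Y_0,Y_1)$ be operators from $H$ to $L\oplus L$ such that
\begin{equation}\label{E:gram}
XX^*=YY^*=I\qquad\textrm{ and }\qquad XY^*=\begin{pmatrix}M&0\\0&M^*\end{pmatrix}
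\end{equation}
for some operator $M$ on $L$. For $k=0,1$ let $\Sigma_k=X_k+Y_k$ and $\Delta_k=X_k-Y_k$, and let
$$Z=\tfrac12\big(\Sigma_0+\Delta_1,\ \Sigma_1-\Delta_0\big).$$
Then $ZZ^*=I$ and $\|\Delta_0\|=\|\Delta_1\|$. Furthermore, every self-adjoint trace class operator $A$ on $H$ satisfies
$$\big\|p(\Delta_0A\Delta_0^*-\Delta_1A\Delta_1^*)\big\|_{L_1}\leq2\big(\|p_{\Theta_+X}(A)\|_{L_1}+\|p_{\Theta_-Y}(A)\|_{L_1}+\|p_Z(A)\|_{L_1}\big).$$
\end{lem}

\begin{proof}
By \eqref{E:gram}, we have that $FF'^*=0$ whenever $F\in\{\Sigma_0,\Delta_0\}$ and $F'\in\{\Sigma_1,\Delta_1\}$. We also have for $k=0,1$ that
$$\Sigma_k\Sigma_k^*=2I+M+M^*\qquad\textrm{ and }\qquad\Delta_k\Delta_k^*=2I-M-M^*,$$
and that $\Sigma_0\Delta_0^*=M^*-M=\Delta_1\Sigma_1^*$. Hence $\|\Delta_0\|=\|\Delta_1\|$. Writing $Z=(Z_0,Z_1)$, we obtain $Z_0Z_0^*=Z_1Z_1^*=I$ and
$$4Z_0Z_1^*=-\Sigma_0\Delta_0^*+\Delta_1\Sigma_1^*=0.$$
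Thus, $ZZ^*=I$.

We now prove a pointwise identity. Let $s$ and $d$ be pairs of scalars, and let $x=s+d$, $y=s-d$, and $z=(s_0+d_1,s_1-d_0)$. We have that
\begin{align*}
\sqrt2\,q(\Theta_+x)+\sqrt2\,q(\Theta_-y)&=q(x)+q(y)+2\re(x_0\overline{x_1}-y_0\overline{y_1})\qquad\big(\textrm{by \eqref{E:rot}}\big)\\
&=2q(s)+2q(d)+4\re(s_0\overline{d_1}+s_1\overline{d_0}),
\end{align*}
while
$$2q(z)=2q(s)-2q(d)+4\re(s_0\overline{d_1}+s_1\overline{d_0}).$$
Subtracting removes every term which involves $s$. As $4q(d)=q(x-y)$, we obtain
\begin{equation}\label{E:identity}
q(x-y)=\sqrt2\,q(\Theta_+x)+\sqrt2\,q(\Theta_-y)-2q(z).
\end{equation}

Let $A=\sum\lambda_kf_k\otimes f_k$. At almost every point of $[0,1]$ we apply \eqref{E:identity} to the values of $Xf_k$, $Yf_k$, and $Zf_k$. We then multiply by $\lambda_k$ and sum over $k$. The left side becomes $p(\Delta_0A\Delta_0^*-\Delta_1A\Delta_1^*)$. For any $T=(T_0,T_1)$, the function $\sum\lambda_kq(Tf_k)$ equals $p_{T_0}(A)-p_{T_1}(A)$ and hence has $L_1$ norm at most $\|p_T(A)\|_{L_1}$. This proves the inequality.
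\end{proof}

We now set the notation for the construction. The indices $i$ and $j$ are taken modulo $3$. Let
$$H=H_1\oplus H_2\oplus H_3\qquad\textrm{ with }\qquad H_i=L\oplus L\oplus L.$$
We let $Q_i$ be the orthogonal projection onto $H_i$, and we let $P_{i,0},P_{i,1},P_{i,2}:H\rightarrow L$ be the three coordinate maps of $H_i$. Write $G=G'\oplus G''$, where $G'$ and $G''$ are spanned by the $\gamma_k$ with even and odd index respectively. Choose operators $J_j',J_j'':H\rightarrow L$ which vanish on $H_j^\perp$ and map $H_j$ unitarily onto $G'$ and $G''$ respectively. For $t=1/100$ we set
$$V_j=P_{j-1,0}^*J_j'-P_{j+1,0}^*J_j'',\qquad K_j=V_j-V_j^*,\qquad R_j=\exp(tK_j).$$
Thus $R_j$ is a unitary operator which moves a small part of $H_j$ into a Gaussian subspace of each of the other two summands.

\begin{lem}\label{L:R}
Let $i\neq j$. Then the following hold.
\begin{enumerate}
\item $R_j$ and $R_j^*$ fix every vector in $P_{i,0}^*G^\perp\oplus P_{i,1}^*L\oplus P_{i,2}^*L$.
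\item The range of $P_{i,0}(R_j-I)$ is contained in $G$.
\item $\|R_j-I-tK_j\|\leq t^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_j=H_j\oplus P_{j-1,0}^*G\oplus P_{j+1,0}^*G$. The skew-adjoint operator $K_j$ has range in $F_j$ and vanishes on $F_j^\perp$. The same is then true of $R_j-I$ and $R_j^*-I$, which gives (1) and (2).

We have that $V_j^*V_j=2Q_j$ and that the range of $V_j$ is orthogonal to $H_j$. Thus $V_j^2=0$, and $-K_j^2=V_jV_j^*+V_j^*V_j$ is a sum of two positive operators of norm $2$ with orthogonal ranges. Hence $\|K_j^2\|=2$, and (3) follows from
$$R_j-I-tK_j=\int_0^t(t-s)K_j^2\exp(sK_j)\,ds.$$
\end{proof}

For each $i$ we now define a pair of operators to which Lemma \ref{L:three} will be applied. We let
$$X^i_0=P_{i,0}R_{i+1},\qquad Y^i_0=P_{i,0}R_{i-1},\qquad M_i=X_0^i(Y_0^i)^*.$$
The operator $M_i$ is a contraction on $L$, so we may also define
$$X_1^i=P_{i,1},\qquad Y_1^i=M_iP_{i,1}+(I-M_iM_i^*)^{1/2}P_{i,2}.$$
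We let $X^i=(X_0^i,X_1^i)$ and $Y^i=(Y_0^i,Y_1^i)$. The first coordinates carry the information that we want. The second coordinates are chosen so that \eqref{E:gram} holds, and they depend only on $H_i$. We let $\Delta_0^i$, $\Delta_1^i$, and $Z^i$ be defined from $X^i$ and $Y^i$ as in Lemma \ref{L:three}.

\begin{lem}\label{L:meas}
For each $i$, the pair $X^i,Y^i$ satisfies \eqref{E:gram} with $M=M_i$, and the ranges of $\Delta_0^i$ and $\Delta_1^i$ are contained in $G$. Furthermore, the six operators
$$T_j=\big(\Theta_+X^{j-1},\,\Theta_-Y^{j+1}\big):H\rightarrow L^4\quad\textrm{ and }\quad Z^j:H\rightarrow L\oplus L\qquad(j=1,2,3)$$
are measurements.
\end{lem}

\begin{proof}
It is immediate from the definitions that $FF^*=I$ when $F$ is any of $X_0^i$, $X_1^i$, $Y_0^i$, and $Y_1^i$, and that $X_1^i(Y_1^i)^*=M_i^*$. The adjoints of $X_1^i$ and $Y_1^i$ have range in
$$E_i=P_{i,1}^*L\oplus P_{i,2}^*L.$$
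By Lemma \ref{L:R}(1), the operators $X_0^i$ and $Y_0^i$ vanish on $E_i$. This proves \eqref{E:gram}.

The operator $\Delta_0^i=P_{i,0}(R_{i+1}-R_{i-1})$ has range in $G$ by Lemma \ref{L:R}(2). By Lemma \ref{L:R}(1), both $M_i$ and $M_i^*$ fix every vector in $G^\perp$. Hence $I-M_i$ and $(I-M_iM_i^*)^{1/2}$ vanish on $G^\perp$ and have range in $G$. It follows that
$$\Delta_1^i=(I-M_i)P_{i,1}-(I-M_iM_i^*)^{1/2}P_{i,2}$$
has range in $G$.

We have that $Z^j(Z^j)^*=I$ by Lemma \ref{L:three}. To prove that $T_jT_j^*=I$, we must check that $X^{j-1}(Y^{j+1})^*=0$. For the first coordinates,
$$X_0^{j-1}(Y_0^{j+1})^*=P_{j-1,0}R_jR_j^*P_{j+1,0}^*=0.$$
As $R_j$ fixes every vector in $E_{j-1}\oplus E_{j+1}$, the operator $X_0^{j-1}$ vanishes on $E_{j+1}$ and the operator $Y_0^{j+1}$ vanishes on $E_{j-1}$. Thus the two mixed products are zero. The product of the second coordinates is zero because $E_{j-1}$ is orthogonal to $E_{j+1}$.

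Finally, the infinite dimensional space $P_{i,2}^*G^\perp\subseteq E_i$ lies in the kernels of $X^i$ and $Y^i$, and hence in the kernel of $Z^i$. The operator $X^{j-1}$ vanishes on all of $E_{j+1}$, so $P_{j+1,2}^*G^\perp$ lies in the kernel of $T_j$.
\end{proof}

The next lemma identifies the two compressions which appear in Lemma \ref{L:three}. The first sees the two summands other than $H_i$, and the second sees only $H_i$.

\begin{lem}\label{L:compress}
Let $A$ be a Hilbert--Schmidt operator on $H$ and let $\kappa=4t+4t^2$. For each $i$, the operator $B_i=\Delta_0^iA(\Delta_0^i)^*-\Delta_1^iA(\Delta_1^i)^*$ satisfies
$$\|(I-Q_i)A(I-Q_i)\|_{S_2}\leq\|Q_iAQ_i\|_{S_2}+2\kappa\|A\|_{S_2}+t^{-2}\|B_i\|_{S_2}.$$
\end{lem}

\begin{proof}
Let $W=J'_{i+1}+J''_{i-1}$. This operator vanishes on $H_i$ and maps $H_i^\perp$ unitarily onto $G$. Thus,
$$\|WAW^*\|_{S_2}=\|(I-Q_i)A(I-Q_i)\|_{S_2}.$$
As $V_j^*$ has range in $H_j$, we have that $P_{i,0}K_{i+1}=J_{i+1}'$ and $P_{i,0}K_{i-1}=-J''_{i-1}$. Lemma \ref{L:R}(3) now gives $\|\Delta_0^i-tW\|\leq2t^2$. Therefore,
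$$\big\|\Delta_0^iA(\Delta_0^i)^*-t^2WAW^*\big\|_{S_2}\leq(4t^3+4t^4)\|A\|_{S_2}=t^2\kappa\|A\|_{S_2}.$$
By Lemma \ref{L:three} we have $\|\Delta_1^i\|^2=\|\Delta_0^i\|^2\leq(t+2t^2)^2=t^2(1+\kappa)$. As $\Delta_1^i=\Delta_1^iQ_i$, it follows that
$$\big\|\Delta_1^iA(\Delta_1^i)^*\big\|_{S_2}\leq t^2(1+\kappa)\|Q_iAQ_i\|_{S_2}\leq t^2\|Q_iAQ_i\|_{S_2}+t^2\kappa\|A\|_{S_2}.$$
The lemma follows from these two estimates and the triangle inequality.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $A$ be a nonzero self-adjoint trace class operator on $H$, and let
$$\mathcal E=\sum_{j=1}^3\|p_{T_j}(A)\|_{L_1}+\sum_{j=1}^3\|p_{Z^j}(A)\|_{L_1}.$$
Let $B_i$ be as in Lemma \ref{L:compress}. By Lemma \ref{L:meas}, each $B_i$ has range in $G$. Each of the operators $\Theta_+X^i$ and $\Theta_-Y^i$ occurs exactly once as a half of some $T_j$. Hence,
\begin{align*}
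\sum_{i=1}^3\|B_i\|_{S_2}&\leq2\sqrt3\sum_{i=1}^3\|p(B_i)\|_{L_1}\qquad\big(\textrm{by Lemma \ref{L:gauss}}\big)\\
&\leq4\sqrt3\,\mathcal E\qquad\big(\textrm{by Lemma \ref{L:three}}\big).
\end{align*}

We now let $a=\|A\|_{S_2}$ and
$$u=\Big(\sum_{i=1}^3\|(I-Q_i)A(I-Q_i)\|_{S_2}^2\Big)^{1/2},\qquad v=\Big(\sum_{i=1}^3\|Q_iAQ_i\|_{S_2}^2\Big)^{1/2}.$$
Write $A$ as a $3\times3$ block matrix with respect to $H_1\oplus H_2\oplus H_3$. In the sum which defines $u^2$, each diagonal block is counted twice and each other block is counted once. Thus $u^2=a^2+v^2$. As $v\leq a$, we have that
$$u-v=\frac{a^2}{u+v}\geq\frac{a}{\sqrt2+1}=(\sqrt2-1)a.$$
On the other hand, Lemma \ref{L:compress} and the triangle inequality in $\R^3$ give
$$u-v\leq2\sqrt3\,\kappa a+4\sqrt3\,t^{-2}\mathcal E.$$
For $t=1/100$ we have $\kappa=0.0404$, so that $\sqrt2-1-2\sqrt3\,\kappa>1/4$. We conclude that
$$\|A\|_{S_2}\leq16\sqrt3\cdot10^4\,\mathcal E\leq3\cdot10^5\,\mathcal E.$$
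The theorem now follows from Lemma \ref{L:meas} and Lemma \ref{L:reduce}.
\end{proof}

\section{Stability in other norms}\label{S:5}

We first deduce the statements about trace distance, phase retrieval, and Hilbert--Schmidt observables.

\begin{proof}[Proof of Corollary \ref{C:main}]
We start with (1). Let $\mu_1\geq\mu_2\geq...$ be the positive eigenvalues of $\sigma-\rho$, followed by zeros if there are only finitely many. As $\sigma-\rho\leq\sigma$, the min-max principle gives $\mu_k\leq s_k$ for all $k$. As $\sigma-\rho$ has trace zero,
$$\|\rho-\sigma\|_{S_1}=2\sum_k\mu_k\leq2\sqrt r\,\|\rho-\sigma\|_{S_2}+2\sum_{k>r}s_k.$$
Bounding $\|\rho-\sigma\|_{S_2}$ by Theorem \ref{T:main} or Theorem \ref{T:eight} proves (1).

We now prove (2). Let $A=f\otimes f-g\otimes g$, and let $S=\|f\|^2+\|g\|^2$ and $c=|\langle f,g\rangle|$. We may assume that $S>0$. The distance $\delta=\min_{|\lambda|=1}\|f-\lambda g\|$ satisfies $\delta^2=S-2c$. Thus,
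$$\|A\|_{S_2}^2=\|f\|^4+\|g\|^4-2c^2\geq\tfrac12(S-2c)(S+2c)\geq\tfrac14\delta^2(\|f\|+\|g\|)^2.$$
By the Cauchy--Schwarz inequality,
$$\|p_{U_j}(A)\|_{L_1}=\big\||U_jf|^2-|U_jg|^2\big\|_{L_1}\leq\big\||U_jf|-|U_jg|\big\|\,(\|f\|+\|g\|).$$
Combining these estimates with $\|A\|_{S_2}\leq C\sum\|p_{U_j}(A)\|_{L_1}$ proves (2).

For (3), consider the real $L_1$ space over $m$ disjoint copies of $\R$. The tuples $(p_{U_j}(A))_{j=1}^m$, with $A$ self-adjoint and trace class, form a subspace of it. As $|\tr(OA)|\leq\|O\|_{S_2}\|A\|_{S_2}$, the map $(p_{U_j}(A))_{j=1}^m\mapsto\tr(OA)$ is a well defined functional on this subspace with norm at most $C\|O\|_{S_2}$. By the Hahn--Banach theorem, there are real functions $h_j$ with $\|h_j\|_{L_\infty}\leq C\|O\|_{S_2}$ such that
$$\tr(OA)=\sum_{j=1}^m\int h_j\,p_{U_j}(A)=\sum_{j=1}^m\tr(U_j^*M_{h_j}U_jA)\qquad\big(\textrm{by \eqref{E:dual}}\big).$$
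Taking $A=f\otimes f$ for all $f\in L_2(\R)$ gives $O=\sum U_j^*M_{h_j}U_j$.
\end{proof}

It remains to prove that the Hilbert--Schmidt norm is optimal.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $e_1,...,e_r,e_1',...,e_r'$ be orthonormal in $L_2(\R)$. Let $(w_{kl})$ be a Haar distributed $r\times r$ unitary matrix, or orthogonal matrix in the real case, and let $f_k=\sum_lw_{kl}e_l'$. We set
$$\rho=\frac1{2r}\sum_{k=1}^r(e_k+f_k)\otimes(e_k+f_k)\quad\textrm{ and }\quad\sigma=\frac1{2r}\sum_{k=1}^r(e_k-f_k)\otimes(e_k-f_k).$$
These are states of rank $r$ with orthogonal ranges. The nonzero eigenvalues of $\rho-\sigma$ are $\pm1/r$, each with multiplicity $r$. This gives the stated value of $\|\rho-\sigma\|_{S_p}$.

Let $U$ be a unitary operator on $L_2(\R)$, and let $\alpha=(\sum_k|Ue_k|^2)^{1/2}$ and $\beta=(\sum_l|Ue_l'|^2)^{1/2}$. We have that
$$p_U(\rho-\sigma)=\frac2r\re\sum_{k,l}w_{kl}\,\overline{Ue_k}\;Ue_l'.$$
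The entries $w_{kl}$ are uncorrelated with $\E|w_{kl}|^2=1/r$. Thus at almost every point, the second moment of the double sum is $\alpha^2\beta^2/r$. Hence,
$$\E\|p_U(\rho-\sigma)\|_{L_1}\leq\frac2{r^{3/2}}\int\alpha\beta\leq\frac2{r^{3/2}}\|\alpha\|_{L_2}\|\beta\|_{L_2}=\frac2{\sqrt r}.$$
Summing over $U_1,...,U_m$ shows that some choice of $(w_{kl})$ satisfies the stated bound.

For this choice, $\|\rho-\sigma\|_{S_p}$ is at least $(2m)^{-1}r^{1/p-1/2}$ times $\sum_j\|p_{U_j}(\rho-\sigma)\|_{L_1}$. This factor is unbounded in $r$ when $p<2$, which proves the last assertion.
\end{proof}

\begin{thebibliography}{CHKST}

\bibitem[ADRT]{ADRT} P. Abdalla, J. de Dios Pont, J. P. G. Ramos, and M. A. Taylor, \emph{Stable phase retrieval for spans of independent random variables}, arXiv:2607.06693 (2026).

\bibitem[AG]{AG} R. Alaifari and P. Grohs, \emph{Phase retrieval in the general setting of continuous frames for Banach spaces}, SIAM J. Math. Anal. \textbf{49} (2017).

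\bibitem[ABFM]{ABFM} B. Alexeev, A. S. Bandeira, M. Fickus, and D. G. Mixon, \emph{Phase retrieval with polarization}, SIAM J. Imaging Sci. \textbf{7} (2014).

\bibitem[AE]{AE} A. Ambainis and J. Emerson, \emph{Quantum $t$-designs: $t$-wise independence in the quantum world}, Proc. 22nd IEEE Conference on Computational Complexity (2007).

\bibitem[CCD]{CCD} J. Cahill, P. G. Casazza, and I. Daubechies, \emph{Phase retrieval in infinite-dimensional Hilbert spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{3} (2016).

\bibitem[CDFF]{CDFF} R. Calderbank, I. Daubechies, D. Freeman, and N. Freeman, \emph{Stable phase retrieval for infinite dimensional subspaces of $L_2(\R)$}, arXiv:2203.03135 (2022).

\bibitem[CHKST]{CHKST} C. Carmeli, T. Heinosaari, M. Kech, J. Schultz, and A. Toigo, \emph{Efficient pure state quantum tomography from five orthonormal bases}, Europhys. Lett. \textbf{115} (2016), 30001.

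\bibitem[CHST]{CHST} C. Carmeli, T. Heinosaari, J. Schultz, and A. Toigo, \emph{Nonuniqueness of phase retrieval for three fractional Fourier transforms}, Appl. Comput. Harmon. Anal. \textbf{39} (2015).

\bibitem[CPT]{CPT} M. Christ, B. Pineau, and M. A. Taylor, \emph{Examples of H\"older-stable phase retrieval}, Math. Res. Lett. \textbf{31} (2024).

\bibitem[FOPT]{FOPT} D. Freeman, T. Oikhberg, B. Pineau, and M. A. Taylor, \emph{Stable phase retrieval in function spaces}, Math. Ann. \textbf{390} (2024).

\bibitem[HMW]{HMW} T. Heinosaari, L. Mazzarella, and M. M. Wolf, \emph{Quantum tomography under prior information}, Comm. Math. Phys. \textbf{318} (2013).

\bibitem[HKP]{HKP} H.-Y. Huang, R. Kueng, and J. Preskill, \emph{Predicting many properties of a quantum system from very few measurements}, Nature Physics \textbf{16} (2020).

\bibitem[LOPT]{LOPT} L. Liehr, D. Omer, B. Pineau, and M. A. Taylor, \emph{Informational completeness for pure quantum states: minimality and stability}, arXiv:2612.01251 (2026).

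\bibitem[MWW]{MWW} W. Matthews, S. Wehner, and A. Winter, \emph{Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding}, Comm. Math. Phys. \textbf{291} (2009).

\bibitem[P]{P} E. Prugove\v{c}ki, \emph{Information-theoretical aspects of quantum measurement}, Int. J. Theor. Phys. \textbf{16} (1977).

\bibitem[S]{S} P. Sen, \emph{Random measurement bases, quantum state distinction and applications to the hidden subgroup problem}, Proc. 21st IEEE Conference on Computational Complexity (2006).

\bibitem[VR]{VR} K. Vogel and H. Risken, \emph{Determination of quasiprobability distributions in terms of probability distributions for the rotated quadrature phase}, Phys. Rev. A \textbf{40} (1989).

\bibitem[WF]{WF} W. K. Wootters and B. D. Fields, \emph{Optimal state-determination by mutually unbiased measurements}, Ann. Physics \textbf{191} (1989).

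\end{thebibliography}

\end{document}
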